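# A short proof of exponential decay in O(n)-invariant quantum spin systems, at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Ryan proved that spin correlations in reflection-positive O(n)-invariant quantum spin systems decay exponentially, in any dimension, when $n$ is large and $\beta>\alpha/n$. We give a much shorter proof. We remove the loop through the origin and bound the weight of everything else by Hölder's inequality for traces. The proof works for all $\beta>0$, which closes a gap that they left open, and it gives the explicit threshold $n>256d^2$.

## 1. Introduction

Let $\Lambda=\prod_{i=1}^d\mathbb Z/L_i\mathbb Z$ be a torus with even sides $L_i\ge4$ and edge set $\mathcal E$. Let $n\ge2$ be an integer, $u\in[0,\frac12]$ and $v=1-u$. On $\mathbb C^n\otimes\mathbb C^n$ put
$$
T|a,b\rangle=|b,a\rangle,\qquad \psi=\sum_{a=1}^n|a,a\rangle,\qquad Q=|\psi\rangle\langle\psi|,\qquad h=uT+vQ .
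$$
The Hamiltonian is $H=-\sum_{xy\in\mathcal E}h_{xy}$, and $Z=\operatorname{Tr}e^{-\beta H}$. Let $S^{(1)},S^{(2)},S^{(3)}$ be the spin matrices on $\mathbb C^n$. We study the imaginary-time correlations
$$
C_i(x,t)=Z^{-1}\operatorname{Tr}\big(S^{(i)}_0e^{-(\beta-t)H}S^{(i)}_xe^{-tH}\big),\qquad x\in\Lambda,\quad 0\le t\le\beta .
$$
One-point functions vanish, so these are also the truncated correlations. We write $|x|$ for the graph distance from $0$ to $x$, and $|t|=\min(t,\beta-t)$.

### Previous results

Ueltschi [U] represented this model by random loops, extending work of Tóth [T] and Aizenman–Nachtergaele [AN]. He proved long-range order at low temperature for $d\ge3$ and small $n$; see [BKN] for improved bounds. For $d=1$, dimerization and exponential decay in the ground state are known in various parameter ranges [NU, ADW, BMNU, BR2].

In general dimension the best result is that of Björnberg and Ryan [BR, Theorems 1.1 and 2.1]. For every $c>0$ there are $n_d$ and $\alpha_d$ with the following property. If $n>n_d$, $\beta>\alpha_d/n$ and all $L_i$ are multiples of 4, then the spin correlations and the loop connection probabilities decay at least as fast as $e^{-c(|x|+|t|)}$. A percolation argument covers $\beta<\alpha_d'/n$, and they leave the intermediate range open.

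Their proof, inspired by [CPS], is the only one I know of. It is a Peierls argument on space-time blocks, and it uses:

- three kinds of bad block;
- an algorithm that finds bad blocks along a loop;
- an auxiliary measure that is reflection positive in space and time;
- upper bounds on the probability that all blocks are bad.

### Results

Let $o=(0,0)$. Write $\mathbb P(o\leftrightarrow(x,t))$ for the probability that $o$ and $(x,t)$ lie on the same loop, in the loop model recalled in Section 2.

**Theorem 1.** *Let $d\ge1$, $u\in[0,\frac12]$ and $n_0=(8d/v)^2\le256d^2$. For every integer $n\ge n_0$, every $\beta>0$, every torus as above and all $(x,t)$,*
$$
\frac{12}{n^2-1}\,|C_i(x,t)|\;\le\;\mathbb P\big(o\leftrightarrow(x,t)\big)\;\le\; n\Big(\frac{n_0}{n}\Big)^{|x|}e^{-vn|t|/2},\qquad i=1,2,3 .
$$

The theorems of [BR] follow, with no condition on $\beta$.

**Corollary 2.** *Let $c,\delta>0$. There is $n_1=n_1(d,c,\delta)$ such that for all $n\ge n_1$, $u\in[0,\frac12]$, $\beta>0$ and all tori as above,*
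$$
\begin{aligned}
|C_i(x,t)|&\le e^{-c(|x|+|t|)}&&\text{if }|x|\ge4\text{ or }|t|\ge\delta,\\
\mathbb P\big(o\leftrightarrow(x,t)\big)&\le e^{-c(|x|+|t|)}&&\text{if }|x|\ge2\text{ or }|t|\ge\delta .
\end{aligned}
$$

The arXiv version of [BR] needs two corrections of wording, both justified in the Appendix.

1. It states these inequalities without excluding short distances. At $t=0$ and for large $c$, however, the first can fail at each of the distances $0,1,2,3$, and the second at distance $1$. So the thresholds 4 and 2 cannot be lowered.
2. It prints a factor $1/n$ in the definition of $Q$. The loop model treated there corresponds to the normalization above, which is that of [U]. With the extra factor the statement would be false.

### The method

The main novelty is the proof, which uses none of the four ingredients listed above. It has three steps.

1. Deleting $k$ sites from the torus multiplies $Z$ by at most $e^{-k\beta vn/2}$.
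2. To the other loops, the loop through $o$ looks like a moving set of deleted sites. By Hölder's inequality it pays a factor $e^{-vn/2}$ per unit length, and it gains at most $\sqrt n$ per jump.
3. Killing at a rate of order $n$ beats jumping at a rate of order $d\sqrt n$.

Step 1 uses the trace Cauchy–Schwarz argument of Dyson, Lieb and Simon [DLS] and the maximizer proof of the chessboard estimate [FILS]. Reflection positivity for $u\le\frac12$ was observed in [U]. We prove all that we need of these. Separating one path from its background is in the spirit of random-walk representations [BFS].

## 2. The loop representation

This section recalls standard material from [U].

A *link* consists of an edge $xy$, a time $t\in\mathbb R/\beta\mathbb Z$ and a kind, *cross* or *bar*. Let $\mathbb X$ be the set of all links. Let $\mu$ be the measure on $\mathbb X$ equal, on each edge, to $u\,dt$ for crosses and $v\,dt$ for bars. We integrate over finite sets $\omega\subset\mathbb X$ by
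$$
\int f(\omega)\,d\omega=\sum_{k\ge0}\frac1{k!}\int f(\{z_1,\dots,z_k\})\,\mu(dz_1)\cdots\mu(dz_k).
$$
We ignore null sets, such as the set where two links have the same time. Directly from the definition, for $\lambda>0$, $D\subset\mathbb X$ and $f\ge0$,
$$
\int_{\omega\subset D}\lambda^{|\omega|}\,d\omega=e^{\lambda\mu(D)},\qquad
\int\sum_{\eta\subset\omega}f(\eta,\omega\setminus\eta)\,d\omega=\iint f(\eta,\xi)\,d\xi\,d\eta. \tag{1}
$$

Given $\omega$, start from the circles $\{x\}\times\mathbb R/\beta\mathbb Z$. At each link $(xy,t)$, cut the circles of $x$ and $y$ and rejoin the four ends by two *strands*:

- a cross joins $(x,t-)$ to $(y,t+)$, and $(y,t-)$ to $(x,t+)$;
- a bar joins $(x,t-)$ to $(y,t-)$, and $(x,t+)$ to $(y,t+)$.

This produces closed loops. Let $\ell(\omega)$ be their number.

For $U\subset\Lambda$ define
$$
\mathcal H_U=(\mathbb C^n)^{\otimes U},\qquad K_U=\sum_{xy\in\mathcal E:\ x,y\in U}h_{xy},\qquad Z(U)=\operatorname{Tr}_{\mathcal H_U}e^{\beta K_U}.
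$$
Thus $Z(\Lambda)=Z$ and $Z(\emptyset)=1$.

Call $1,\dots,n$ *colours*. A matrix element of $T$ (respectively $Q$) is 1 if the colours agree along both strands of a cross (respectively a bar), and is 0 otherwise. Expand $e^{sK_U}$ in a power series, and write $s^k/k!$ as the volume of the set of $k$ ordered times in $(0,s)$. This gives
$$
\langle\sigma'|e^{sK_U}|\sigma\rangle=\int\#\{\text{colourings of }U\times[0,s]\text{ from }\sigma\text{ to }\sigma'\}\,d\omega . \tag{2}
$$
Here $\omega$ consists of links inside $U$ with times in $(0,s)$. A colouring must be constant along the curves defined by $\omega$, and must equal $\sigma$ at time $0$ and $\sigma'$ at time $s$.

In particular $Z=\int n^{\ell(\omega)}d\omega$. The loop measure is $\mathbb P(d\omega)=Z^{-1}n^{\ell(\omega)}d\omega$.

Now insert $S=S^{(i)}$ at $o$ and at $(x,t)$, and sum over colours. A loop carrying exactly one insertion contributes $\operatorname{Tr}S=0$. A loop carrying both contributes $\operatorname{Tr}S^2$ or $\operatorname{Tr}SS^{\mathsf T}$ in place of $n$. Since $|\operatorname{Tr}SS^{\mathsf T}|\le\operatorname{Tr}S^2=n(n^2-1)/12$, we obtain the first inequality of Theorem 1, as in [U, Theorem 3.3].

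## 3. Proof of Theorem 1

### Step 1. Deleting sites

**Lemma 3.** *There is $q\ge e^{\beta vn/2}$ such that $Z=q^{|\Lambda|}$ and $Z(U)\le q^{|U|}$ for all $U\subset\Lambda$.*

*Proof.* With $E_{ab}=|a\rangle\langle b|$ we have
$$
h=(v-u)\sum_{a,b}E_{ab}\otimes E_{ab}+\frac u2\sum_{a,b}(E_{ab}+E_{ba})\otimes(E_{ab}+E_{ba}).
$$
Since $v\ge u\ge0$, this has the form $\sum_\alpha M_\alpha\otimes M_\alpha$ with real matrices $M_\alpha$.

Let $\theta$ be a reflection of the torus in a coordinate plane that bisects edges. It exchanges two halves $\Lambda_+$ and $\Lambda_-$. For $V,W\subset\Lambda_+$, identify $\mathcal H_{V\cup\theta W}$ with $\mathcal H_V\otimes\mathcal H_W$. Then
$$
K_{V\cup\theta W}=K_V\otimes1+1\otimes K_W+\sum_jM_j^V\otimes M_j^W .
$$
Here $j=(x,\alpha)$, where $x\in\Lambda_+$ is adjacent to $\theta x$. The operator $M_j^V$ is $M_\alpha$ acting at $x$ if $x\in V$, and is $0$ otherwise. The Dyson expansion in the last sum gives
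$$
Z(V\cup\theta W)=\sum_{k\ge0}\ \sum_{j_1,\dots,j_k}\ \int_{\substack{s_0,\dots,s_k\ge0\\ s_0+\dots+s_k=\beta}}F_VF_W\,ds_1\cdots ds_k,
$$
where $F_V=\operatorname{Tr}\big(e^{s_0K_V}M^V_{j_1}e^{s_1K_V}\cdots M^V_{j_k}e^{s_kK_V}\big)$ is real. By Cauchy–Schwarz,
$$
Z(V\cup\theta W)^2\le Z(V\cup\theta V)\,Z(W\cup\theta W). \tag{3}
$$

Let $q=\max_{U\ne\emptyset}Z(U)^{1/|U|}$, so that $Z(U)\le q^{|U|}$ for all $U$. Taking $U$ to be one edge and using $h\psi=(u+vn)\psi$ gives $q^2\ge e^{\beta vn}$.

Call $U$ *extremal* if $Z(U)=q^{|U|}$. It remains to show that $\Lambda$ is extremal. By (3), if $V\cup\theta W$ is extremal then so is $V\cup\theta V$.

Suppose an extremal set contains a box whose $i$-th side is $a<L_i$. Translate so that the box occupies $1\le x_i\le a$, and take $\Lambda_+=\{1\le x_i\le L_i/2\}$. Reflection gives an extremal set containing a box with $i$-th side $\min(2a,L_i)$ and the other sides unchanged. Starting from one site of a nonempty extremal set and repeating, we reach $\Lambda$. ∎

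### Step 2. Removing one loop

Let $\gamma=\gamma(\omega)$ be the loop through $o$. Let $|\gamma|$ be its total length in the time direction, and let $N$ be its number of strands, that is, of jumps.

Call a finite set of links $\eta$ a *skeleton* if $\gamma(\eta)$ uses at least one strand of every link of $\eta$. Let $\mathcal S$ be the set of skeletons. For $\eta\in\mathcal S$, let $D(\eta)\subset\mathbb X$ be the set of links with neither endpoint on $\gamma(\eta)$. Each site has $2d$ edges and $u+v=1$, so
$$
\mu(D(\eta))\ge\mu(\mathbb X)-2d|\gamma| . \tag{4}
$$

Adding or deleting links that do not touch a loop leaves that loop unchanged. Hence each $\omega$ splits uniquely as $\eta\cup\xi$ with $\eta\in\mathcal S$ and $\xi\subset D(\eta)$. Namely, $\eta$ is the set of links used by $\gamma(\omega)$, and $\gamma(\omega)=\gamma(\eta)$. By (1), for $f\ge0$,
$$
\int f(\omega)\,d\omega=\int_{\mathcal S}\int_{\xi\subset D(\eta)}f(\eta\cup\xi)\,d\xi\,d\eta . \tag{5}
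$$
So under $\mathbb P$ the skeleton has density $nY(\eta)/Z$, where
$$
Y(\eta)=\int_{\xi\subset D(\eta)}n^{\ell(\eta\cup\xi)-1}\,d\xi
$$
is the total weight of the other loops.

**Lemma 4.** *For every skeleton $\eta$,*
$$
Y(\eta)\le Z\,n^{|\eta|-N/2}\,e^{-vn|\gamma|/2}.
$$

We use Hölder's inequality for traces [S, Chapter 2]. If $A_j$ are positive semidefinite matrices, $p_j\ge1$ and $\sum_j1/p_j=1$, then
$$
|\operatorname{Tr}(A_kB_k\cdots A_1B_1)|\le\prod_j\|B_j\|\,\big(\operatorname{Tr}A_j^{p_j}\big)^{1/p_j},
$$
where $\|\cdot\|$ is the operator norm. The $B_j$ may be rectangular, as one sees by padding with zeros.

*Proof.* If $\eta=\emptyset$, then $Y=Z(\Lambda\setminus\{0\})$ and $|\gamma|=\beta$, so Lemma 3 gives the claim.

Otherwise let $t_1<\dots<t_k$ be the times of the links of $\eta$. Put $t_{k+1}=t_1+\beta$ and $s_j=t_{j+1}-t_j$. During $(t_j,t_{j+1})$, the sites not occupied by $\gamma$ form a fixed set $U_j$. Put $U_0=U_k$. Then
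$$
\sum_js_j=\beta,\qquad\sum_js_j|U_j|=\beta|\Lambda|-|\gamma| .
$$

The factor $n^{\ell(\eta\cup\xi)-1}$ counts the colourings of the loops other than $\gamma$. The condition $\xi\subset D(\eta)$ says exactly that, during $(t_j,t_{j+1})$, the links of $\xi$ lie inside $U_j$. Applying (2) to each of these time intervals gives
$$
Y(\eta)=\operatorname{Tr}\big(e^{s_kK_{U_k}}B_k\cdots e^{s_1K_{U_1}}B_1\big).
$$
Here $B_j:\mathcal H_{U_{j-1}}\to\mathcal H_{U_j}$ is the 0–1 matrix that matches the colours just before and just after $t_j$. It acts as the identity away from the two sites of the $j$-th link. At those two sites there are three cases.

- Both strands belong to $\gamma$. There is nothing to colour, and $\|B_j\|=1$.
- The link is a cross and only one strand belongs to $\gamma$. The other strand carries a colour from one site to the other. So $B_j$ relabels a tensor factor, and $\|B_j\|=1$.
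- The link is a bar and only one strand belongs to $\gamma$. Then $B_j$ is $1\otimes|\psi\rangle$ or $1\otimes\langle\psi|$, and $\|B_j\|=\sqrt n$.

Exactly $2|\eta|-N$ links have only one strand in $\gamma$, so $\prod_j\|B_j\|\le n^{|\eta|-N/2}$. Hölder's inequality with $p_j=\beta/s_j$, followed by Lemma 3, gives
$$
Y(\eta)\le n^{|\eta|-N/2}\prod_jZ(U_j)^{s_j/\beta}\le n^{|\eta|-N/2}\,q^{|\Lambda|-|\gamma|/\beta}\le n^{|\eta|-N/2}\,Z\,e^{-vn|\gamma|/2}.\qquad∎
$$

### Step 3. Summing over the loop

Apply (5) to $f(\omega)=\lambda^{|\omega|}$. By (1) this reads
$$
e^{\lambda\mu(\mathbb X)}=\int_{\mathcal S}\lambda^{|\eta|}e^{\lambda\mu(D(\eta))}\,d\eta .
$$
So by (4),
$$
\int_{\mathcal S}\lambda^{|\eta|}e^{-2d\lambda|\gamma|}\,d\eta\le1\qquad\text{for every }\lambda>0. \tag{6}
$$

Put $a=v/(8d)=n_0^{-1/2}$ and $\lambda=an$, so that $2d\lambda=vn/4$. Since $a\le1$ and $N\ge|\eta|$, we have $a^Nn^{|\eta|}\le\lambda^{|\eta|}$. Lemma 4 and (6) now give
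$$
\mathbb E\Big[(a\sqrt n)^N e^{vn|\gamma|/4}\Big]\le n\int_{\mathcal S}a^Nn^{|\eta|}e^{-vn|\gamma|/4}\,d\eta\le n. \tag{7}
$$

If $o\leftrightarrow(x,t)$, then $\gamma$ travels from $o$ to $(x,t)$ and back. Hence $N\ge2|x|$ and $|\gamma|\ge2|t|$. Since $(a\sqrt n)^2=n/n_0\ge1$, Markov's inequality applied to (7) yields
$$
\mathbb P\big(o\leftrightarrow(x,t)\big)\le n\,(n_0/n)^{|x|}\,e^{-vn|t|/2}.
$$
This proves Theorem 1. ∎

*Proof of Corollary 2.* Let $b=256d^2e^c$ and $n>\max(b,4c)$. By Theorem 1,
$$
e^{c(|x|+|t|)}\,\mathbb P\big(o\leftrightarrow(x,t)\big)\le n\,(b/n)^{|x|}e^{-(n/4-c)|t|}.
$$
The right side is at most $b^2/n$ if $|x|\ge2$, and at most $ne^{-(n/4-c)\delta}$ if $|t|\ge\delta$. For $C_i$ there is an extra factor of at most $n^2$. This gives $b^4/n$ if $|x|\ge4$, and $n^3e^{-(n/4-c)\delta}$ if $|t|\ge\delta$. All four bounds tend to $0$ as $n\to\infty$. ∎

## Appendix. The two corrections of wording are necessary

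Nothing here is used in the proof above. We use the identity $C_3=\frac{n^2-1}{12}\mathbb P(o\leftrightarrow(x,t))$, which follows from Section 2 because $S^{(3)}$ is diagonal. Brackets $\langle\cdot\rangle$ denote the Gibbs state.

**Short distances.** Fix $\beta$ and a torus with sides at least 8, and let $n$ be large. Constants $\varepsilon,\varepsilon'>0$ below depend only on $d$.

By convexity of $\log Z$ in $\beta$ and Lemma 3,
$$
\langle K_\Lambda\rangle\ge\beta^{-1}\log(Z/n^{|\Lambda|})\ge|\Lambda|\,(vn/2-\beta^{-1}\log n).
$$
So along some axis, with consecutive sites labelled $0,1,2,3$, we have $\langle h_{01}\rangle\ge n/(5d)$. The proof of (3), with $h_{01}$ inserted in one of the traces, gives $\langle h_{01}h_{23}\rangle\ge\langle h_{01}\rangle^2$.

The left side is the mean of $n^{\Delta\ell}$, where $\Delta\ell$ is the change in $\ell$ when links of random kinds are added on $01$ and $23$ at time 0. An added link raises $\ell$ by at most one, and only by splitting a loop. Thus $\Delta\ell=2$ forces the event $A=\{0\leftrightarrow1,\ 2\leftrightarrow3\}$, with all points taken at time 0. Hence $n^2\mathbb P(A)+n\ge n^2/(5d)^2$, and $\mathbb P(A)\ge\varepsilon$. So for large $c$ the loop inequality fails at distance 1.

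Let $G$ be the event that all four points lie on one loop. Let $\tau$ be the first time of a link touching site 1 or 2, with $\tau=\beta$ if there is none. By (1), the mean number of links in a set $D$ is at most $n\mu(D)$, so $\mathbb P(\tau<s)\le4dns$ for $s\le\beta$.

On $A\setminus G$, adding a link on $12$ before time $\tau$ merges two loops and produces $G$. The added link can be recovered as the first link on that edge. So (1) gives
$$
\mathbb P(G)\ge n^{-1}\,\mathbb E[\tau\mathbf 1_{A\setminus G}]\ge\frac sn\big(\varepsilon-\mathbb P(G)-4dns\big).
$$
Taking $s=\varepsilon/(8dn)$ gives $\mathbb P(G)\ge\varepsilon'n^{-2}$. Therefore $C_3(x,0)\ge\varepsilon'/16$ at the sites $x=1,2,3$, while $C_3(0,0)=(n^2-1)/12$. For large $c$ the spin inequality fails at all four distances.

**The normalization of $Q$.** Suppose $Q$ is replaced by $Q/n$, so that $\|h\|\le1$. The function $f(t)=C_3(0,t)$ is a positive combination of exponentials, hence log-convex. It satisfies $f(0)=(n^2-1)/12$ and $|f'(0)|\le4d\|S^{(3)}\|^2=d(n-1)^2$. Thus $f(t)\ge f(0)e^{-12dt}$ for all $n$ and $\beta$, which rules out decay at any rate $c>12d$.
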